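\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{constr}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\el}{el}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
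\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Cat}{\mathcal{C}\mathsf{at}}
\newcommand{\Catn}{\Cat_{(\infty,n)}}
\newcommand{\Rel}{\mathsf{RelCat}_n}
\newcommand{\sPSh}{\mathsf{sPSh}(\Theta_n)}
\newcommand{\Del}{\mathbf{\Delta}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\sx}[1]{\langle #1\rangle}
\newcommand{\ch}{\mathsf{c}}

\begin{document}

\title{Classification Diagrams of Marked $\Theta_n$-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $1\le n\le\omega$, we use the Gray tensor product to construct a classification diagram for $\Theta_n$-spaces with marked cells of arbitrary dimension, and we prove that it computes the $(\infty,n)$-categorical localization. No Segal, completeness, or closure hypothesis is needed, so the construction preserves and reflects all weak equivalences. The case $n=1$ gives the theorems of Mazel-Gee and Arakawa. As applications, we show that relative strict $n$-categories model $(\infty,n)$-categories, and we extend the operadic localization theorem of Arakawa, Carmona, and Pratali to all marked dendroidal spaces.
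\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Localizations of $(\infty,n)$-Categories}

In an $(\infty,n)$-category, one may wish to invert cells of any dimension between $1$ and $n$. The result is determined by a universal property, but this property is seldom easy to verify in a given example. For $n=1$, Rezk's classification diagram turns the verification into a question about classifying spaces. We will do the same for every $n$.

Fix $1\le n\le\omega$. A \textbf{$\Theta_n$-space} is an arbitrary presheaf of spaces on Joyal's category $\Theta_n$. Following Rezk \cite{Rez10}, an \textbf{$(\infty,n)$-category} is a $\Theta_n$-space satisfying the Segal and completeness conditions, which are recalled in Section \ref{sec:gray}. The inclusion of the $\infty$-category $\Catn$ of these objects has a left adjoint $L$, and the maps inverted by $L$ are the \textbf{Rezk equivalences}. We write $D_k\in\Theta_n$ for the free $k$-cell.

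\begin{defn}\label{def:intro}
A \textbf{marked $\Theta_n$-space} $\ov X=(X,S)$ consists of a $\Theta_n$-space $X$ and, for each integer $1\le k\le n$, a set $S_k\subset\pi_0X(D_k)$ of \textbf{marked $k$-cells} containing the image of $\pi_0X(D_{k-1})$. Its \textbf{localization} is an $(\infty,n)$-category $\Loc\ov X$ under $X$ such that, for each $(\infty,n)$-category $\cC$, restriction identifies $\Map(\Loc\ov X,\cC)$ with the space of maps $X\to\cC$ sending marked cells to invertible cells. A marking-preserving map is a \textbf{marked equivalence} if it induces an equivalence of localizations.
\end{defn}

The definition covers $(\infty,n)$-categories with a chosen collection of cells, strict $n$-categories with such a collection, and marked presheaves of sets. When $n=1$, the last of these are the marked simplicial sets, and their marked equivalences are the cartesian equivalences of \cite[\S3.1]{HTT} (Remark \ref{rem:n=1}).

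\subsection{The Localization Theorems of Mazel-Gee and Arakawa}

Rezk \cite{Rez01} introduced classification diagrams for categories with weak equivalences. Barwick and Kan \cite{BK12} used them to show that relative categories model $\infty$-categories, and Mazel-Gee \cite[Theorem 3.8]{MG19} proved that they compute the localization of every relative $\infty$-category. Arakawa then removed all hypotheses on the input. He attached to a marked simplicial set $\ov X$ the bisimplicial set
\begin{equation}\label{eq:N1}
N(\ov X)_{r,m}=\Hom\bigl((\Delta^m)^\sharp\times(\Delta^r)^\flat,\ov X\bigr)
\end{equation}
and proved the following result, which is our point of departure.

\begin{thm}[{Arakawa \cite[Theorem 4.2]{Ara23}}]\label{thm:arakawa}
The functor \eqref{eq:N1} sends a map of marked simplicial sets to a Rezk equivalence precisely when that map is a cartesian equivalence.
\end{thm}

Arakawa and Cnossen \cite{AC26} later found a model-independent proof of Mazel-Gee's theorem. Arakawa, Carmona, and Pratali \cite[Theorem 1.8]{ACP26} adapted it to relative $\infty$-operads. In a remark following their proof, they observe that the construction makes sense for other reflective subcategories of presheaf categories, but that their argument depends on a closed symmetric monoidal structure which may be missing there. In all of these results, only $1$-cells are inverted.

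\subsection{What This Paper Proves}

Higher cells cannot be handled by transcribing \eqref{eq:N1}.

\begin{example}\label{ex:fail}
Let $n\ge2$, and let $D_2^+$ be the free $2$-cell with that cell marked. Its localization is $D_1$. Mark in $[m]\times\theta$ the cells lying over identities of $\theta\in\Theta_n$. Since the only marked $1$-cells of $D_2^+$ are identities, every marked map $[m]\times\theta\to D_2^+$ factors through $\theta$. The literal analog of \eqref{eq:N1} therefore sends $D_2^+$ to $D_2$, which is not Rezk equivalent to $D_1$.
\end{example}

We are thus faced with two problems.

\begin{qst}\label{que:intro}\hfill
\begin{enumerate}
\item Is there a classification diagram for which Theorem \ref{thm:arakawa} holds in every dimension, with arbitrary marked cells?
\item In a general presheaf category, which constructions of the shape \eqref{eq:N1} compute localizations?
\end{enumerate}
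\end{qst}

For the first problem, we replace $[m]$ by Street's oriental $O^m$ and the cartesian product by the Gray tensor product $\otimes$ of strict $n$-categories. Let $R(\theta,m)$ be $O^m\otimes\theta$, with a cell marked if the projection to $\theta$ sends it to an identity. The \textbf{classification diagram} of a marked $\Theta_n$-space $\ov X$ is the $\Theta_n$-space
\[
N(\ov X)(\theta)=\colim_{[m]\in\Del^{\op}}\Map\bigl(R(\theta,m),\ov X\bigr).
\]
Informally, this is the classifying space of $\theta$-shaped diagrams in $X$ and oplax transformations with marked components. For $n=1$ it is \eqref{eq:N1}. Our main result is the following.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro_main}
Let $1\le n\le\omega$. For every marked $\Theta_n$-space $\ov X$, there is a natural Rezk equivalence
\[
N(\ov X)\to\Loc\ov X.
\]
In particular, a map $f$ of marked $\Theta_n$-spaces is a marked equivalence if and only if $N(f)$ is a Rezk equivalence.
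\end{thm}

The proof passes through an answer to the second problem. Theorem \ref{thm:criterion} says that a construction of this shape computes all localizations if and only if it inverts two explicit families of maps. No monoidal structure is involved. This matters here, because the Gray tensor product is not symmetric. The criterion also addresses the remark of \cite{ACP26} mentioned above, and it extends their theorem from relative $\infty$-operads to all marked dendroidal spaces (Corollary \ref{cor:tensored} and Example \ref{ex:operads}).

Since the objects $R(\theta,m)$ are strict, Theorem \ref{thm:intro_main} also leads to a higher-dimensional Barwick--Kan theorem. Let $\Rel$ be the category of strict $n$-categories equipped with a marking closed under all compositions.

\begin{thm}[Theorem \ref{thm:BK}]\label{thm:intro_BK}
For $1\le n\le\omega$, the marked equivalences are the weak equivalences of a left proper combinatorial model structure on $\Rel$, and the classification diagram induces an equivalence from its underlying $\infty$-category to $\Catn$.
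\end{thm}

An operadic analog of the Barwick--Kan theorem is proved in \cite{ACP25}. Theorem \ref{thm:intro_BK} should be distinguished from the results of \cite{Gag18,OAI26}, in which all cells are inverted and strict $n$-categories model spaces.

\subsection{Outline of the Paper}

Section \ref{sec:criterion} proves the general criterion. Section \ref{sec:gray} shows that the localization of $R(\theta,m)$ is $\theta$. Its key step is to break a Gray cylinder into finitely many homotopies, each concentrated in a single dimension. Section \ref{sec:main} combines these results and gives the applications. From Section \ref{sec:gray}, the proof of Theorem \ref{thm:intro_main} needs only the definitions and the statement of Theorem \ref{thm:gray}.

\subsection{A Remark on the Methods}

The reduction to test objects in Section \ref{sec:criterion} is in the spirit of the comparison of nerve functors in \cite{LTW79} and of Grothendieck's test functors. Lemma \ref{lem:wedge} is essentially due to Rezk \cite{Rez10}. The use of the Alexander--Whitney map in Lemma \ref{lem:AW} is borrowed from Ara and Maltsiniotis \cite{AM18}, who apply it to the Street nerve. Lemma \ref{lem:groth} is a version of Thomason's homotopy colimit theorem \cite{Tho79}. Marked $(\infty,\omega)$-categories and their Gray cylinders are studied by Loubaton \cite{Lou24}; we will use only the strict Gray tensor product.

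\subsection*{Notation and Terminology}

\begin{itemize}
\item We write $\cP(\cA)$ for the $\infty$-category of presheaves of spaces on $\cA$. Objects of $\cA$ are identified with representable presheaves, and sets with discrete spaces. Colimits of presheaves are formed in $\cP(\cA)$.
\item A \textbf{monomorphism} of spaces is an equivalence onto a union of components.
\item The category of strict $n$-categories is $n\mathsf{Cat}$. We write $s_j$, $t_j$, and $\circ_j$ for the $j$-dimensional source, the $j$-dimensional target, and composition along $j$-cells. We set $\omega-1=\omega$.
\item Marked objects carry an overline, which is dropped to denote the underlying object.
\end{itemize}

\section{A Criterion for Classification Diagrams}\label{sec:criterion}

In this section we define classification diagrams in an arbitrary presheaf category and determine when they compute localizations. We fix the following data:
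\begin{itemize}
\item A small $\infty$-category $\cA$ and a reflective subcategory $\cM\subset\cP(\cA)$ containing the representables. The reflection is denoted by $L$, and the maps it inverts are called \textbf{local equivalences}.
\item A set $E$ of morphisms $e\colon c_e\to d_e$ of $\cA$ such that $\cC(d_e)\to\cC(c_e)$ is a monomorphism for every $\cC\in\cM$.
\end{itemize}

\begin{defn}
A \textbf{marked presheaf} $\ov X=(X,S)$ is a presheaf $X$ together with subsets $S_e\subset\pi_0X(c_e)$, for $e\in E$, containing the image of $\pi_0X(d_e)$. Marked presheaves form an $\infty$-category $\cP^+(\cA)$, in which $\Map(\ov X,\ov Y)\subset\Map(X,Y)$ is the union of the components that preserve marked elements.
\end{defn}

\begin{example}\hfill
\begin{enumerate}
\item We write $X^\flat$ for $X$ with its smallest marking.
\item We write $c_e^+$ for $c_e$ with the smallest marking such that $\id\in S_e$.
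\item Given $q\colon X\to Y$, an element of $\pi_0X(c_e)$ is \textbf{vertical} if its image is marked in $Y^\flat$. We write $X^q$ for $X$ with the vertical elements marked.
\end{enumerate}
\end{example}

The functor $(-)^\flat\colon\cM\to\cP^+(\cA)$ is fully faithful. It has a left adjoint, given on objects by
\[
\Loc\ov X=L\Bigl(X\amalg_{\coprod c_e}\coprod d_e\Bigr),
\]
where the coproducts range over all $e\in E$ and all elements of $S_e$. Indeed, our hypothesis on $E$ shows that $\Map(\Loc\ov X,\cC)\to\Map(X,\cC)$ is a monomorphism with image $\Map(\ov X,\cC^\flat)$. A \textbf{marked equivalence} is a map inverted by $\Loc$. For instance, each $e\colon c_e^+\to d_e^\flat$ is a marked equivalence.

\begin{defn}
A \textbf{frame} is a functor $R\colon\cA\times\Del\to\cP^+(\cA)$, with a natural identification $R(a,0)\simeq a^\flat$, such that the maps $p\colon R(a,m)\to a^\flat$ induced by $[m]\to[0]$ are marked equivalences. Its \textbf{classification diagram functor} $N_R\colon\cP^+(\cA)\to\cP(\cA)$ is given by
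\[
N_R(\ov X)(a)=\colim_{[m]\in\Del^{\op}}\Map\bigl(R(a,m),\ov X\bigr).
\]
\end{defn}

The term $m=0$ gives a natural map $X\to N_R(\ov X)$. It is an equivalence if $\ov X=\cC^\flat$ with $\cC\in\cM$, because the simplicial space is then constant. The unit of the adjunction thus yields a natural map under $X$,
\[
\gamma_{\ov X}\colon N_R(\ov X)\to N_R\bigl((\Loc\ov X)^\flat\bigr)\simeq\Loc\ov X.
\]

\begin{thm}\label{thm:criterion}
For a frame $R$, the following are equivalent:
\begin{enumerate}
\item The map $\gamma_{\ov X}$ is a local equivalence for every marked presheaf $\ov X$.
\item A map $f$ of marked presheaves is a marked equivalence if and only if $N_R(f)$ is a local equivalence.
\item The functor $N_R$ sends all the maps $R(a,m)\to a^\flat$ and $c_e^+\to d_e^\flat$ to local equivalences.
\end{enumerate}
\end{thm}

The proof uses one lemma, which will reappear several times.

\begin{lem}\label{lem:colim}
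Let $\{\ov X_i\to\ov X\}_{i\in I}$ be a small cocone in $\cP^+(\cA)$. Suppose that $\colim_iX_i\to X$ is an equivalence, and that each marked element of $\ov X$ is the image of a marked element of some $\ov X_i$. Then $\Loc\ov X$ is the colimit of the $\Loc\ov X_i$ in $\cM$.
\end{lem}

\begin{proof}
For $\cC\in\cM$, both $\Map(\ov X,\cC^\flat)$ and $\lim_i\Map(\ov X_i,\cC^\flat)$ are unions of components of $\Map(X,\cC)\simeq\lim_i\Map(X_i,\cC)$. The second hypothesis says that they consist of the same components.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The naturality of $\gamma$ gives (1)$\implies$(2). The maps in (3) are marked equivalences, so (2)$\implies$(3).

Assume (3). Let $\cB\subset\cP^+(\cA)$ be the full subcategory on the objects $R(a,m)$ and $c_e^+$; it is essentially small. The map $\gamma_{a^\flat}$ is an equivalence for $a\in\cA$, since $a\in\cM$. By (3), it follows that $\gamma_{\ov B}$ is a local equivalence for every $\ov B\in\cB$.

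Now let $\ov X$ be arbitrary. The presheaf $\Map(-,\ov X)$ on $\cB$ is the colimit of the representables over it. Hence
\begin{equation}\label{eq:density}
\colim_{\ov B\in\cB_{/\ov X}}\Map(\ov B_0,\ov B)\xrightarrow{\ \simeq\ }\Map(\ov B_0,\ov X)\qquad\text{for all }\ov B_0\in\cB.
\end{equation}
Taking $\ov B_0=R(a,m)$ and passing to the colimit over $m$, we find that $N_R(\ov X)$ is the colimit of the $N_R(\ov B)$. Taking $\ov B_0=R(a,0)=a^\flat$, we find that $X$ is the colimit of the $B$. Moreover, each marked element of $\ov X$ is the image of the identity under a map $c_e^+\to\ov X$. So Lemma \ref{lem:colim} shows that $\Loc\ov X$ is the colimit of the $\Loc\ov B$. Thus $L\gamma_{\ov X}$ is a colimit of the equivalences $L\gamma_{\ov B}$, which proves (1).
\end{proof}

\begin{rem}\label{rem:vertical}
The following observation helps to check condition (3). Let $R$ be a frame and let $q\colon X\to\cC$ be a map with $\cC\in\cM$. A map $x$ from the underlying presheaf of $R(a,m)$ to $X$ defines a map $R(a,m)\to X^q$ if and only if $qx$ defines a map $R(a,m)\to\cC^\flat$. Since $p$ is a marked equivalence, this happens if and only if $qx$ factors through $p$.
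\end{rem}

\section{Collapsing Gray Cylinders}\label{sec:gray}

The purpose of this section is to show that the objects $O^m\otimes\theta$ form a frame. We first recall what we need about $\Theta_n$-spaces and the Gray tensor product.

Given strict $(n-1)$-categories $A_1,\dots,A_r$, let $[r](A_1,\dots,A_r)$ be the strict $n$-category with objects $0,\dots,r$ whose hom object from $i$ to $j$ is $A_{i+1}\times\dots\times A_j$ for $i\le j$ and is empty otherwise. A functor from it to $B$ amounts to objects $x_0,\dots,x_r$ and functors $A_i\to B(x_{i-1},x_i)$. The category $\Theta_0$ consists of the point, $\Theta_n\subset n\mathsf{Cat}$ is the full subcategory on the objects $[r](\theta_1,\dots,\theta_r)$ with $\theta_i\in\Theta_{n-1}$, and $\Theta_\omega=\bigcup_{n<\omega}\Theta_n$. We put $D_0=[0]$ and $D_k=[1](D_{k-1})$. The nerve $n\mathsf{Cat}\to\cP(\Theta_n)$ is fully faithful \cite{Ber02}, and we leave it out of the notation.

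For a $\Theta_n$-space $X$ and $x,y\in X(D_0)$, let $X(x,y)$ be the $\Theta_{n-1}$-space whose value at $\theta$ is the fiber of $X([1](\theta))\to X(D_0)^2$ over $(x,y)$. Then $X$ is an $(\infty,n)$-category if the following hold \cite{Rez10}:
\begin{enumerate}[label=(\roman*)]
\item The Segal maps
\[
X([r](\theta_1,\dots,\theta_r))\to X([1](\theta_1))\times_{X(D_0)}\dots\times_{X(D_0)}X([1](\theta_r))
\]
are equivalences.
\item The restriction of $X$ to $\Del=\Theta_1$ is a complete Segal space.
\item Each $X(x,y)$ is an $(\infty,n-1)$-category.
\end{enumerate}
Condition (iii) is vacuous for $n=1$. For $n=\omega$, it means that all iterated hom presheaves satisfy (i) and (ii). These conditions express locality with respect to a set of maps, and the representables satisfy them. By (ii) and (iii), the map $\cC(D_{k-1})\to\cC(D_k)$ is a monomorphism for $\cC\in\Catn$, and its image consists of the invertible $k$-cells. So Section \ref{sec:criterion} applies with
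\[
\cA=\Theta_n,\qquad\cM=\Catn,\qquad E=\{D_k\to D_{k-1}\}_{1\le k\le n},
\]
and it recovers Definition \ref{def:intro}. The vertical cells of a strict functor are the cells that it sends to identities.

Next we recall Steiner's theory \cite{Ste04}. An \textbf{augmented directed complex} is a nonnegatively graded chain complex $K$ with an augmentation $\epsilon\colon K_0\to\mathbb Z$ and a submonoid of \textbf{positive} chains in each degree. Morphisms are chain maps preserving this structure. Such a complex determines a strict $\omega$-category $\nu K$. Its $j$-cells are the tables $(x_i^-,x_i^+)_{i\ge0}$ of positive chains $x_i^\pm\in K_i$ such that
\[
\epsilon x_0^\pm=1,\qquad dx_{i+1}^\pm=x_i^+-x_i^-,\qquad x_i^\pm=0\text{ for }i>j.
\]
We write $x_j=x_j^-=x_j^+$ for the top entry. The cell $s_ix$ (resp.\ $t_ix$) has top entry $x_i^-$ (resp.\ $x_i^+$) and the same lower entries as $x$. Composition is given by $x\circ_iy=x+y-s_ix$.

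A \textbf{strong Steiner complex} is one with a unital, strongly loop-free basis. Its positive chains are the sums of basis elements. Write $db=d^+b-d^-b$, where $d^\pm b$ are positive with disjoint supports. Strong loop-freeness says that the basis carries a partial order such that
\begin{equation}\label{eq:order}
a\le b\ \text{ if $a$ occurs in $d^-b$},\qquad b\le a\ \text{ if $a$ occurs in $d^+b$}.
\end{equation}
We call the complex \textbf{finite} if its basis is finite. We will use the following results.
\begin{itemize}
\item Finite strong Steiner complexes are closed under tensor products, and $\nu$ is fully faithful on them. They include the normalized chain complexes $\ch\Delta^m$. Every object of $\Theta_\omega$ is $\nu K$ for such a complex $K$. (See \cite{Ste04} and \cite[Chapters 2 and 4, Appendix A]{AM20}.)
\item The Gray tensor product is a monoidal structure on $\omega\mathsf{Cat}$, with unit $D_0$, for which $\nu$ is monoidal on strong Steiner complexes. It induces a monoidal structure $\otimes$ on $n\mathsf{Cat}$ for which the left adjoint $\tau_n\colon\omega\mathsf{Cat}\to n\mathsf{Cat}$ of the inclusion is monoidal \cite[Appendix A]{AM20}.
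\end{itemize}
For finite $n$, the functor $\tau_n$ keeps the cells of dimension less than $n$ and identifies $n$-cells joined by a zigzag of $(n+1)$-cells. We set $\nu_n=\tau_n\nu$ and $O^m=\nu_n(\ch\Delta^m)$, so that $O^1=[1]$. As the unit is terminal, there are natural projections $p\colon A\otimes B\to B$.

\begin{defn}
Let $q\colon B\to Y$ be a functor of strict $n$-categories.
\begin{enumerate}
\item We call $q$ a \textbf{collapse} if $B^q\to Y^\flat$ is a marked equivalence. Equivalently, for each $\cC\in\Catn$, the map $\Map(Y,\cC)\to\Map(B,\cC)$ is a monomorphism whose image contains every map that inverts the vertical cells.
\item We call $q$ a \textbf{Gray retraction} if it has a section $s$ and there is a functor $H\colon[1]\otimes B\to B$ with $qH=qp$ whose two ends are $\id_B$ and $sq$, in either order.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:gray}\hfill
\begin{enumerate}
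\item The maps $p\colon O^m\otimes\theta\to\theta$, for $\theta\in\Theta_n$ and $m\ge0$, and the maps $D_k\to D_{k-1}$, for $1\le k\le n$, are Gray retractions.
\item If $K$ is a finite strong Steiner complex, then every Gray retraction $\nu_nK\to Y$ is a collapse.
\end{enumerate}
Consequently, $R(\theta,m)=(O^m\otimes\theta)^p$ is a frame.
\end{thm}

We prove this in the rest of the section. We first treat simpler cylinders, built from cartesian products, and then reduce the Gray cylinder to them.

\subsection{Two Sources of Collapses}

\begin{lem}\label{lem:product}
For $\theta\in\Theta_n$, the projection $[1]\times\theta\to\theta$ is a collapse.
\end{lem}

\begin{proof}
Write $\theta=[r](\theta_1,\dots,\theta_r)$. For $0\le i\le r$, let $T_i\subset[1]\times\theta$ be the full subcategory on $(0,0),\dots,(0,i),(1,i),\dots,(1,r)$. Then
\[
T_i\cong[r+1](\theta_1,\dots,\theta_i,D_0,\theta_{i+1},\dots,\theta_r).
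\]
For $\cC\in\Catn$, the Segal condition shows that $\cC(\theta)\to\cC(T_i)$ is the base change of $\cC(D_0)\to\cC(D_1)$ along evaluation at the vertical arrow $(0,i)\to(1,i)$. So $T_i\to\theta$ is a collapse. The projection $T_{i-1}\cap T_i\to\theta$ is an isomorphism.

A functor from an object of $\Theta_n$ to $[1]\times\theta$ sends the objects to a chain in $[1]\times[r]$, so it factors through some $T_i$. Also, $T_j\cap T_i\subset T_{i-1}\cap T_i$ for $j<i$. Hence the presheaf $[1]\times\theta$ is the colimit of the zigzag of monomorphisms
\[
T_0\leftarrow T_0\cap T_1\to T_1\leftarrow\dots\to T_r.
\]
Mark the vertical cells throughout. By Lemma \ref{lem:colim}, the localization of $[1]\times\theta$ is the colimit of the constant zigzag at $\theta$, which is $\theta$.
\end{proof}

\begin{lem}\label{lem:wedge}
Let $A_1,\dots,A_r$ be strict $(n-1)$-categories and let $\cC\in\Catn$. The fiber of $\Map([r](A_1,\dots,A_r),\cC)\to\cC(D_0)^{r+1}$ over $(x_0,\dots,x_r)$ is naturally equivalent to $\prod_i\Map(A_i,\cC(x_{i-1},x_i))$.
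\end{lem}

\begin{proof}
Consider Rezk's intertwining functor $V\colon\cP(\Theta_{n-1})^r\to\cP(\Theta_n)$, given by
\[
V(X_1,\dots,X_r)\bigl([l](\sigma_1,\dots,\sigma_l)\bigr)=\coprod_{\delta\colon[l]\to[r]}\ \prod_{j=1}^l\ \prod_{\delta(j-1)<i\le\delta(j)}X_i(\sigma_j).
\]
It sends $(A_1,\dots,A_r)$ to $[r](A_1,\dots,A_r)$. Each $X_i$ appears at most once in each summand, so $V$ preserves colimits of weakly contractible shape in each variable. Every presheaf is such a colimit of representable and empty presheaves, as one sees by adjoining an initial object to its category of elements.

The map
\[
V(X_1)\amalg_{D_0}\dots\amalg_{D_0}V(X_r)\to V(X_1,\dots,X_r)
\]
is a Rezk equivalence when each $X_i$ is representable or empty, because it is then a coproduct of maps corepresenting Segal maps. It is therefore a Rezk equivalence in general, and we may assume that $r=1$. In this case $V$, viewed as a functor to $\cP(\Theta_n)_{D_0\amalg D_0/}$, also preserves the initial object, and hence all colimits. Evaluating on representables shows that its right adjoint is $(X,x,y)\mapsto X(x,y)$, which proves the lemma.
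\end{proof}

\begin{cor}\label{cor:wedge}
Let $n\ge2$. If $q_i\colon A_i\to B_i$ are collapses of strict $(n-1)$-categories, then $[r](q_1,\dots,q_r)$ is a collapse of strict $n$-categories.
\end{cor}

\begin{proof}
By Lemma \ref{lem:wedge}, restriction along $[r](q_1,\dots,q_r)$ is a product of monomorphisms on each fiber over $\cC(D_0)^{r+1}$, so it is a monomorphism. Each vertical $k$-cell of $A_i$ gives a vertical $(k+1)$-cell of $[r](A_1,\dots,A_r)$. Thus, if a map $[r](A_1,\dots,A_r)\to\cC$ inverts the vertical cells, then so do its components $A_i\to\cC(x_{i-1},x_i)$. These components then factor through the $B_i$, as required.
\end{proof}

\subsection{Homotopies Concentrated in One Dimension}

\begin{defn}\label{def:khtpy}
Let $0\le k<n$, and let $f,g\colon A\to B$ be functors of strict $n$-categories that agree on cells of dimension less than $k$. A \textbf{$k$-homotopy} from $f$ to $g$ assigns a $(k+1)$-cell $\alpha_x\colon fx\to gx$ to each $k$-cell $x$ of $A$, subject to the following conditions:
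\begin{enumerate}[label=(\alph*)]
\item If $x$ is an identity, so is $\alpha_x$; and $\alpha_{x\circ_jy}=\alpha_x\circ_j\alpha_y$ for $j<k$.
\item For each cell $z$ of dimension greater than $k$, we have $\alpha_{t_kz}\circ_kfz=gz\circ_k\alpha_{s_kz}$.
\end{enumerate}
Given $q\colon B\to Y$, we say that $\alpha$ is \textbf{over $Y$} if $qf=qg$ and each $q\alpha_x$ is an identity.
\end{defn}

Condition (a) is vacuous for $k=0$, and a $0$-homotopy is a strict natural transformation. For $k>0$, a $k$-homotopy is a family of $(k-1)$-homotopies between the functors induced on hom objects, compatible with composition and units. The $1$-homotopies between $2$-functors are Lack's icons \cite{Lac10}.

\begin{constr}\label{con:cyl}
For $0\le k<n$, define a product-preserving functor $P_k\colon n\mathsf{Cat}\to n\mathsf{Cat}$ as follows. Let $P_0B$ be the cartesian exponential $B^{[1]}$, and for $k>0$ obtain $P_kB$ by applying $P_{k-1}$ to the hom objects of $B$. There are natural maps $B\to P_kB\to B\times B$. By the preceding paragraph and induction on $k$, a $k$-homotopy from $f$ to $g$ is the same as a lift $A\to P_kB$ of $(f,g)$.

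For $\theta=[r](\theta_1,\dots,\theta_r)\in\Theta_n$, put
\[
Z_0\theta=[1]\times\theta,\qquad Z_k\theta=[r](Z_{k-1}\theta_1,\dots,Z_{k-1}\theta_r)\quad(k>0).
\]
The universal property of $[r](-)$ gives, by induction, a bijection $\Hom(Z_k\theta,B)\cong\Hom(\theta,P_kB)$ natural in $B$. This makes $Z_k\theta$ functorial in $\theta$, with two natural ends $\theta\to Z_k\theta$ and a natural common retraction $p\colon Z_k\theta\to\theta$. By Lemma \ref{lem:product} and Corollary \ref{cor:wedge}, the map $p$ is a collapse.

A $k$-homotopy $\alpha$ from $f$ to $g$ therefore determines functors $\alpha^u\colon Z_k\theta\to B$ with ends $fu$ and $gu$, naturally in $u\colon\theta\to A$.
\end{constr}

If $B$ carries a marking, we call $\alpha$ \textbf{marked} if each $\alpha^u$ is a marked map $(Z_k\theta)^p\to\ov B$. This holds in the following two cases.
\begin{itemize}
\item The marking is $B^q$ for some $q\colon B\to Y$, and $\alpha$ is over $Y$. Indeed, we then have $q\alpha^u=qfup$.
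\item We have $k=0$ and every $\alpha_x$ is marked. Indeed, the only nonidentity vertical cells of $[1]\times\theta$ are the arrows $(0,i)\to(1,i)$.
\end{itemize}

\begin{prop}\label{prop:htpy}
Let $f,g\colon\ov A\to\ov B$ be maps of marked strict $n$-categories. If the underlying functors are joined by a finite sequence of marked $k$-homotopies, with $k$ allowed to vary, then $\Loc f\simeq\Loc g$.
\end{prop}

\begin{proof}
Let $\cC=\Loc\ov B$ and let $\varphi\colon\ov B\to\cC^\flat$ be the unit. Since $\Map(\Loc\ov A,\cC)\to\Map(A,\cC)$ is a monomorphism, it is enough to show that $\varphi f'\simeq\varphi g'$ in $\Map(A,\cC)$ whenever $\alpha$ is a marked $k$-homotopy between functors $f',g'\colon A\to B$. The maps $\varphi\alpha^u$ define a point of the target of
\[
p^*\colon\Map(A,\cC)\simeq\lim_{u\colon\theta\to A}\cC(\theta)\to\lim_{u\colon\theta\to A}\Map\bigl((Z_k\theta)^p,\cC^\flat\bigr).
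\]
This map is an equivalence, because each $Z_k\theta\to\theta$ is a collapse. The restrictions to the two ends are both left inverses of $p^*$, so they are homotopic. They send our point to $\varphi f'$ and $\varphi g'$.
\end{proof}

\subsection{Decomposing the Gray Cylinder}

We now push one end of a Gray cylinder to the other, one basis element at a time.

\begin{prop}\label{prop:sweep}
Let $K$ be a finite strong Steiner complex and let $B=\nu_nK$. The two ends $B\to[1]\otimes B$ are joined by a finite sequence of $k$-homotopies over $B$, for varying $k<n$.
\end{prop}

\begin{proof}
We first take $n=\omega$. The complex $\ch\Delta^1$ has basis $\sx0,\sx1,\sx{01}$, and
\[
d(\sx{01}\otimes x)=\sx1\otimes x-\sx0\otimes x-\sx{01}\otimes dx.
\]
For a set $U$ of basis elements of $K$, let $\chi_U$ be the projection of $K$ onto the span of $U$. Put $i_0(x)=\sx0\otimes x$ and $h_U(x)=\sx{01}\otimes\chi_Ux$, and define
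\[
i_U=i_0+dh_U+h_Ud\colon K\to\ch\Delta^1\otimes K.
\]
This is a chain map that preserves the augmentation. It is a section of the projection to $K$, since that projection annihilates the image of $h_U$.

Suppose that $U$ is upward closed for the order \eqref{eq:order}. If $b\in U$, then $d^+b$ is supported in $U$. If $b\notin U$, then $d^-b$ is supported outside $U$. Therefore
\[
i_U(b)=\begin{cases}
\sx1\otimes b+\sx{01}\otimes(1-\chi_U)d^-b & \text{if }b\in U,\\
\sx0\otimes b+\sx{01}\otimes\chi_Ud^+b & \text{if }b\notin U.
\end{cases}
\]
These chains are positive, so $i_U$ is a morphism of augmented directed complexes. The empty set and the whole basis give the two ends of the cylinder. As the basis is finite, we can pass from the one to the other through upward closed sets, adding one element at a time.

Consider one such step, with $f=i_U$ and $g=i_{U\cup\{b\}}$, and let $k$ be the degree of $b$. Then $g-f=dh+hd$, where $h=h_{\{b\}}$ preserves positive chains and vanishes outside degree $k$. In particular, $f$ and $g$ agree outside degrees $k$ and $k+1$. For a $k$-cell $x$ of $\nu K$, let $\alpha_x$ be the table with entries
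\[
(fx_i^-,fx_i^+)\ \text{ for }i<k,\qquad(fx_k,gx_k)\ \text{ for }i=k,\qquad(hx_k,hx_k)\ \text{ for }i=k+1.
\]
Since $dhx_k=gx_k-fx_k$, this is a $(k+1)$-cell from $fx$ to $gx$. Condition (a) of Definition \ref{def:khtpy} follows from the additivity of $f$, $g$, and $h$. In condition (b), both sides have the entries $fz_i^\pm=gz_i^\pm$ in degrees $i\ne k,k+1$, and the entries $(fz_k^-,gz_k^+)$ in degree $k$. In degree $k+1$ the condition reads
\[
hz_k^++fz_{k+1}^\pm=gz_{k+1}^\pm+hz_k^-,
\]
and this holds because $(g-f)z_{k+1}^\pm=hdz_{k+1}^\pm=hz_k^+-hz_k^-$. So $\alpha$ is a $k$-homotopy from $\nu f$ to $\nu g$. It is over $\nu K$, because the projection annihilates $hx_k$. This settles the case $n=\omega$.

For finite $n$, apply $\tau_n$ to each step. If $k<n$, the images of the cells $\alpha_x$ form a $k$-homotopy over $B$ from $\nu_nf$ to $\nu_ng$. If $k\ge n$, then $\nu f$ and $\nu g$ agree below dimension $n$, and their values on an $n$-cell are equal or joined by an $(n+1)$-cell. Hence $\nu_nf=\nu_ng$, and the step can be omitted.
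\end{proof}

\subsection{Proof of Theorem \ref{thm:gray}}

\begin{proof}[Proof of Theorem \ref{thm:gray}]
For (1), consider the cone contraction $\ch\Delta^1\otimes\ch\Delta^m\to\ch\Delta^m$ given by
\[
\sx0\otimes x\mapsto\epsilon(x)\sx0,\qquad\sx1\otimes x\mapsto x,\qquad\sx{01}\otimes\sx{v_0\dots v_j}\mapsto\sx{0\,v_0\dots v_j}.
\]
Here $\epsilon$ is zero in positive degrees, and the last expression is zero if $v_0=0$. This is a morphism of augmented directed complexes. Applying $\nu_n$ and then $-\otimes\theta$ exhibits $O^m\otimes\theta\to\theta$ as a Gray retraction.

Next, $D_k=\nu K$, where $K$ has a generator $a_k$ in degree $k$ and generators $a_i^\pm$ in each degree $i<k$, and each generator of degree $i+1$ has boundary $a_i^+-a_i^-$. Let $h$ send $a_{k-1}^-$ to $a_k$ and the other generators to $0$. Define a chain map $H\colon\ch\Delta^1\otimes K\to K$ by
\[
\sx0\otimes x\mapsto x,\qquad\sx{01}\otimes x\mapsto hx,\qquad\sx1\otimes x\mapsto x+dhx+hdx.
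\]
Its second end sends $a_{k-1}^-$ to $a_{k-1}^+$, sends $a_k$ to $0$, and fixes the other generators. So $H$ preserves positive chains, and its second end is the composite of $q\colon D_k\to D_{k-1}$ with the inclusion of the target. Since $q$ annihilates $a_k$, we have $qH=qp$. This proves (1).

For (2), let $q\colon B=\nu_nK\to Y$ be a Gray retraction with data $s$ and $H$. Compose the homotopies of Proposition \ref{prop:sweep} with $H$. Since $qH=qp$, we obtain a sequence of $k$-homotopies over $Y$ joining $\id_B$ and $sq$. They are marked with respect to $B^q$. By Proposition \ref{prop:htpy}, the maps $q\colon B^q\to Y^\flat$ and $s\colon Y^\flat\to B^q$ become mutually inverse after applying $\Loc$.

Finally, a morphism $(\theta,[m])\to(\theta',[m'])$ induces a functor $O^m\otimes\theta\to O^{m'}\otimes\theta'$ covering $\theta\to\theta'$, and such a functor preserves vertical cells. Thus $R$ is a functor, and $R(\theta,0)=\theta^\flat$. If $\theta=\nu K$, then $O^m\otimes\theta=\nu_n(\ch\Delta^m\otimes K)$, so (1) and (2) show that $R$ is a frame.
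\end{proof}

\section{Main Result}\label{sec:main}

We now prove that the classification diagram computes every localization (Theorem \ref{thm:main}), and then turn to applications.

\begin{defn}
The \textbf{classification diagram functor} $N\colon\cP^+(\Theta_n)\to\cP(\Theta_n)$ is the functor $N_R$ associated with the frame $R(\theta,m)=(O^m\otimes\theta)^p$ of Theorem \ref{thm:gray}.
\end{defn}

If $X$ is a presheaf of sets, then $N(\ov X)$ is presented by the simplicial presheaf $\theta\mapsto\Hom(R(\theta,\bullet),\ov X)$, for which we use the same notation.

\begin{thm}\label{thm:main}
Let $1\le n\le\omega$.
\begin{enumerate}
\item For every marked $\Theta_n$-space $\ov X$, the map $\gamma_{\ov X}\colon N(\ov X)\to\Loc\ov X$ is a Rezk equivalence. Thus $X\to LN(\ov X)$ is a localization of $\ov X$.
\item A map $f$ of marked $\Theta_n$-spaces is a marked equivalence if and only if $N(f)$ is a Rezk equivalence.
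\end{enumerate}
\end{thm}

Besides Theorems \ref{thm:criterion} and \ref{thm:gray}, the proof needs one more fact about Gray retractions.

\begin{lem}\label{lem:AW}
Let $q\colon B\to\sigma$ be a Gray retraction with $\sigma\in\Theta_n$. For every $\theta\in\Theta_n$, the map $N(B^q)(\theta)\to N(\sigma^\flat)(\theta)$ is a simplicial homotopy equivalence.
\end{lem}

\begin{proof}
Let $s$ and $H$ be the data of the Gray retraction. It is enough to find a simplicial homotopy between the identity of $N(B^q)(\theta)$ and the map induced by $sq$. By Remark \ref{rem:vertical}, an $m$-simplex of $N(B^q)(\theta)$ is a functor $x\colon O^m\otimes\theta\to B$ such that $qx$ factors through the projection to $\theta$.

The Alexander--Whitney map
\[
\sx{v_0\dots v_j}\mapsto\sum_{i=0}^j\sx{v_0\dots v_i}\otimes\sx{v_i\dots v_j}
\]
is a morphism of augmented directed complexes. It induces a map $\nabla\colon O^m\to O^m\otimes O^m$, which is counital and natural in $[m]$. Given $x$ as above and $\varphi\colon[m]\to[1]$, let $x_\varphi$ be the composite
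\[
O^m\otimes\theta\xrightarrow{\nabla\otimes\theta}O^m\otimes O^m\otimes\theta\xrightarrow{O^\varphi\otimes x}[1]\otimes B\xrightarrow{H}B.
\]
Counitality and the equation $qH=qp$ give $qx_\varphi=qx$, so $x_\varphi$ is again an $m$-simplex. By the naturality of $\nabla$, the assignment $(\varphi,x)\mapsto x_\varphi$ is a simplicial map $\Delta^1\times N(B^q)(\theta)\to N(B^q)(\theta)$. When $\varphi$ is constant, counitality shows that $x_\varphi$ is the composite of $x$ with the corresponding end of $H$. So this is the required homotopy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The only nonidentity vertical cell of $e\colon D_k\to D_{k-1}$ is the top cell, so $D_k^+=D_k^e$. By Theorem \ref{thm:gray}(1) and Lemma \ref{lem:AW}, the functor $N$ sends the maps $R(\theta,m)\to\theta^\flat$ and $D_k^+\to D_{k-1}^\flat$ to equivalences of presheaves. Both assertions now follow from Theorem \ref{thm:criterion}.
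\end{proof}

\begin{cor}[Mazel-Gee's Theorem in Dimension $n$]\label{cor:MG}
Let $\cD$ be an $(\infty,n)$-category. A map $f\colon\ov X\to\cD^\flat$ exhibits $\cD$ as the localization of $\ov X$ if and only if $N(\ov X)\to N(\cD^\flat)\simeq\cD$ is a Rezk equivalence. In particular, it does so if $N(\ov X)(\theta)\to\cD(\theta)$ has contractible fibers for every $\theta\in\Theta_n$.
\end{cor}

\begin{proof}
The first condition says that $f$ is a marked equivalence, so Theorem \ref{thm:main}(2) applies.
\end{proof}

\begin{rem}\label{rem:n=1}
For $n=1$ we have $O^m=[m]$ and $\otimes=\times$, so $R([r],m)=(\Delta^m)^\sharp\times(\Delta^r)^\flat$. If $(X,S)$ is a marked simplicial set, then \cite[Theorem 4.11]{JT07} identifies $\Map((X,S),\cC^\flat)$ with the core of the $\infty$-category of diagrams $X\to\cC$ inverting $S$. These spaces detect cartesian equivalences \cite[Proposition 3.1.3.3]{HTT}. Theorem \ref{thm:main} therefore contains Theorem \ref{thm:arakawa}. Taking $X$ to be a complete Segal space and $S$ a subcategory gives \cite[Theorem 3.8]{MG19}. Neither result was used in our proof.
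\end{rem}

\subsection{Relative $n$-Categories Model $(\infty,n)$-Categories}

A \textbf{relative $n$-category} is a marked strict $n$-category whose marked $k$-cells are closed under $\circ_j$ for all $j<k$. These objects form a locally finitely presentable category $\Rel$, which is a full subcategory of $\cP^+(\Theta_n)$ containing every $R(\theta,m)$. Let $W$ be its class of marked equivalences.

\begin{thm}\label{thm:BK}
Let $1\le n\le\omega$.
\begin{enumerate}
\item The functor $\Loc\simeq LN$ induces an equivalence of $\infty$-categories
\[
\Rel[W^{-1}]\xrightarrow{\ \simeq\ }\Catn.
\]
Every $(\infty,n)$-category is the localization of a strict $n$-category at a set of $1$-cells.
\item There is a left proper combinatorial model structure on $\Rel$ whose class of weak equivalences is $W$.
\end{enumerate}
\end{thm}

We do not claim that, for $n=1$, the cofibrations in (2) are those of \cite{BK12}.

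The proof uses the Grothendieck construction. Let $I$ be a small category and $F\colon I\to\Rel$ a functor, and write $u_!$ for $F(u)$. The relative $n$-category $\int F$ has as objects the pairs $(i,x)$ with $x\in F(i)$, and
\[
\textstyle(\int F)\bigl((i,x),(j,y)\bigr)=\coprod_{u\colon i\to j}F(j)(u_!x,y),\qquad(v,\beta')\circ_0(u,\beta)=(vu,\beta'\circ_0v_!\beta).
\]
A cell $(u,\beta)$ is marked if $\beta$ is marked in $F(j)$. A cocone from $F$ to $\ov C$ induces a map $\int F\to\ov C$. In particular, if $F_{/i}$ denotes the Grothendieck construction of the restriction of $F$ to $I_{/i}$, we get maps $r_i\colon F_{/i}\to F(i)$, natural in $i$.

\begin{lem}\label{lem:groth}
Each $r_i$ is a marked equivalence, and $\Loc\int F$ is the colimit of the $\Loc F_{/i}$. Hence there is an equivalence
\[
\textstyle\Loc\int F\simeq\colim_i\Loc F(i)
\]
in $\Catn$, natural in $F$ and compatible with the maps induced by cocones.
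\end{lem}

\begin{proof}
The map $r_i$ sends an object $(u\colon j\to i,x)$ to $u_!x$. It has the section $s(x)=(\id_i,x)$. The marked $1$-cells $(u,\id_{u_!x})$ form a $0$-homotopy from the identity to $sr_i$. By Proposition \ref{prop:htpy}, $r_i$ is a marked equivalence.

For the second claim, we verify the hypotheses of Lemma \ref{lem:colim}. Let $x\colon\theta\to\int F$ be a functor, with $\theta=[r](\theta_1,\dots,\theta_r)$. The composite $\theta\to I$ factors through $[r]$; let $j$ be the image of the last object. The lifts of $x$ to $F_{/i}$ correspond to the elements of $I(j,i)$, and the colimit of $I(j,-)$ in spaces is contractible. So $\colim_iF_{/i}\to\int F$ is an equivalence of underlying presheaves. Any lift of a marked cell is marked, and Lemma \ref{lem:colim} applies.

Finally, for a cocone from $F$ to $\ov C$, the composites $F_{/i}\to F(i)\to\ov C$ and $F_{/i}\to\int F\to\ov C$ are equal. This gives the stated compatibility.
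\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BK}]
We begin with (1). Let $\sPSh$ be the category of presheaves of sets on $\Theta_n\times\Del$, with representables $h_{\theta,m}$. Write $|Y|\in\cP(\Theta_n)$ for the colimit of $Y$ over $\Del^{\op}$. The functor $|{-}|$ is a localization at the objectwise weak equivalences \cite[Proposition 1.3.4.25]{HA}. Hence $L|{-}|$ exhibits $\Catn$ as the localization of $\sPSh$ at the Rezk equivalences. By Theorem \ref{thm:main}, the functor $N\colon\Rel\to\sPSh$ preserves weak equivalences, and $L|N(-)|\simeq\Loc$. It remains to construct an inverse of $N$ between the localizations.

For $Y\in\sPSh$, let $\el(Y)$ be its category of elements. Let $G(Y)$ be the Grothendieck construction of the functor $\el(Y)\to\Rel$ sending $h_{\theta,m}\to Y$ to $\theta^\flat$. The slice of $\el(Y)$ over this element is $\el(h_{\theta,m})$. So Lemma \ref{lem:groth} says that $\Loc\circ G$ is the left Kan extension of its restriction to $\Theta_n\times\Del$, and that this restriction is naturally equivalent to $(\theta,[m])\mapsto\theta$. The functor $L|{-}|$ has the same two properties, since $Y$ is the colimit of its elements in $\cP(\Theta_n\times\Del)$ and $|h_{\theta,m}|\simeq\theta$. Therefore
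\begin{equation}\label{eq:LocG}
L|NG(Y)|\simeq\Loc G(Y)\simeq L|Y|,
\end{equation}
naturally in $Y$. Thus $G$ preserves weak equivalences, and $NG$ induces the identity of the localization. The nonidentity marked cells of $G(Y)$ are all $1$-cells, so \eqref{eq:LocG} also proves the second sentence of (1).

Now let $\ov C\in\Rel$. The objects of $I=\el(N\ov C)$ are the maps $R(\theta,m)\to\ov C$. They form a cocone on the composite $R_I\colon I\to\Theta_n\times\Del\to\Rel$, and we obtain maps
\[
\textstyle GN(\ov C)\longleftarrow\int R_I\longrightarrow\ov C,
\]
natural in $\ov C$. We claim that both are marked equivalences, which will finish the proof of (1). The left one is induced by the marked equivalences $R(\theta,m)\to\theta^\flat$, so Lemma \ref{lem:groth} applies. For the right one, by Lemma \ref{lem:groth} and Theorem \ref{thm:main}, it suffices to show that the second map in
\[
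\colim_I|h_{\theta,m}|\to\colim_I|NR(\theta,m)|\to|N\ov C|
\]
is an equivalence. Here $h_{\theta,m}\to NR(\theta,m)$ classifies the identity of $R(\theta,m)$. The composite is an equivalence, because $N\ov C$ is the colimit of its elements. The first map is an equivalence, because $|h_{\theta,m}|$ and $|NR(\theta,m)|$ map compatibly to $|N(\theta^\flat)|=\theta$ by equivalences (Lemma \ref{lem:AW}). This proves the claim.

For (2), we use \cite[Proposition A.2.6.13]{HTT}. It provides a left proper combinatorial model structure with weak equivalences $W$ and a given set $J$ of generating cofibrations, under the following conditions:
\begin{enumerate}[label=(\alph*)]
\item The class $W$ contains the isomorphisms, has the two out of three property, is closed under filtered colimits, and is generated under filtered colimits by a set.
\item The class $W$ is stable under pushout along cobase changes of maps in $J$.
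\item Every map with the right lifting property against $J$ lies in $W$.
\end{enumerate}
The objects of $\Theta_n$ are finitely presentable, so $\Loc\colon\Rel\to\Catn$ preserves filtered colimits by Lemma \ref{lem:colim}. Hence $W$ is closed under filtered colimits and is accessible \cite[Proposition 5.4.6.6]{HTT}, which gives (a).

Call a map \textbf{flat} if $\Loc$ preserves all pushouts along it. Let $J$ be a set of representatives for the flat maps between \textbf{countable} objects, that is, objects with countably many cells. Cobase changes of flat maps are flat by the pasting law, so (b) holds.

For (c), we first factor an arbitrary map $g\colon\ov A\to\ov B$. Put
\[
\textstyle\Cyl(g)=\int\bigl(\ov A\xleftarrow{\id}\ov A\xrightarrow{g}\ov B\bigr),
\]
and let $j\colon\ov A\to\Cyl(g)$ be the inclusion of the left-hand copy of $\ov A$. Then $g$ is the composite of $j$ and a map $\pi\colon\Cyl(g)\to\ov B$, which lies in $W$ by Lemma \ref{lem:groth}.

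We claim that $j$ is flat. Let $f\colon\ov A\to\ov C$ be any map. A map out of $\int(\ov C\xleftarrow{f}\ov A\xrightarrow{g}\ov B)$ consists of maps $a,b,c$ out of $\ov A,\ov B,\ov C$ and natural transformations $a\to cf$ and $a\to bg$ with marked components. It follows that the pushout of $j$ along $f$ is obtained by applying $\int$ to the square of spans
\[
\begin{array}{ccc}
(\ov A\leftarrow\emptyset\to\emptyset)&\longrightarrow&(\ov A\leftarrow\ov A\to\ov B)\\
\big\downarrow&&\big\downarrow\\
(\ov C\leftarrow\emptyset\to\emptyset)&\longrightarrow&(\ov C\leftarrow\ov A\to\ov B).
\end{array}
\]
At each of the three positions, this square has two parallel identities, so $\Loc$ sends it to a pushout. Lemma \ref{lem:groth} now shows that $j$ is flat.

Suppose that $w$ has the right lifting property against $J$. The countable objects are the $\aleph_1$-presentable ones. So $w$ is the colimit, in the arrow category, of the filtered category of all squares $g\to w$ in which $g$ is a map of countable objects. For such a $g$, the object $\Cyl(g)$ is countable, and lifting against $j$ factors the square as $g\to\pi\to w$. The squares with $g\in W$ therefore span a cofinal filtered subcategory. By (a), we conclude that $w\in W$.
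\end{proof}

\subsection{Inverting $1$-Cells in Other Presheaf Categories}

Our second application concerns the situation where only $1$-cells are marked. There, an action of $\infty$-categories can take the place of the closed symmetric monoidal structure used in \cite{ACP26}.

\begin{cor}\label{cor:tensored}
Let $\cM\subset\cP(\cA)$ be a reflective subcategory containing the representables. Suppose that $(\Cat_\infty,\times)$ acts on $\cM$ by an operation $\odot$, and that each functor $-\odot\cC$ has a right adjoint $\Fun(\cC,-)$. Let $u\in\cA$ be an object with the following properties:
\begin{enumerate}[label=(\alph*)]
\item The assignment $[m]\mapsto[m]\odot u$ is a fully faithful functor $\Del\to\cA$.
\item For $a\in\cA$ and $\cC\in\cM$, the functors $\Fun(a,\cC)\to\Fun(u,\cC)$ induced by the maps $u\to a$ are jointly conservative.
\end{enumerate}
Put $E=\{[1]\odot u\to u\}$ and $R(a,m)=([m]\odot a)^p$, where $p$ is the projection to $a$. Then $R$ is a frame, and $N_R(\ov X)\to\Loc\ov X$ is a local equivalence for every marked presheaf $\ov X$.
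\end{cor}

\begin{proof}
For $\cC\in\cM$, the map $\cC(a)\to\Map([m]\odot a,\cC)\simeq\Map([m],\Fun(a,\cC))$ is a monomorphism onto the chains of equivalences. In particular, $E$ satisfies the hypothesis of Section \ref{sec:criterion}. The map $[1]\odot u\to[m]\odot a$ induced by any $[1]\to[m]$ and $u\to a$ is vertical. By (b), every marked map $R(a,m)\to\cC^\flat$ is therefore a chain of equivalences. So $R$ is a frame.

By (a), we have $([1]\odot u)^+=R(u,1)$. In view of Theorem \ref{thm:criterion}, it remains to show that $N_R$ inverts each $R(b,l)\to b^\flat$. By Remark \ref{rem:vertical}, the space $N_R(R(b,l))(a)$ is the classifying space of the $\infty$-category
\[
\mathcal F=\Fun(a,[l]\odot b)\times_{\Fun(a,b)}\Fun(a,b)^\simeq.
\]
The vertex $0\in[l]$ gives a section of $\mathcal F\to\Fun(a,b)^\simeq$. The map $[1]\times[l]\to[l]$ sending $(t,i)$ to $ti$ induces a functor
\[
[1]\times\Fun(a,[l]\odot b)\to\Fun\bigl(a,([1]\times[l])\odot b\bigr)\to\Fun(a,[l]\odot b)
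\]
over $\Fun(a,b)$. It restricts to a natural transformation from the composite $\mathcal F\to\Fun(a,b)^\simeq\to\mathcal F$ to the identity. Hence the classifying space of $\mathcal F$ maps by an equivalence to $\Fun(a,b)^\simeq\simeq N_R(b^\flat)(a)$.
\end{proof}

\begin{example}\label{ex:operads}
Let $\cA=\Omega$ be the category of trees and let $\cM$ be the $\infty$-category of $\infty$-operads, with $\Cat_\infty$ acting through the tensor product; see \cite[\S1.1]{ACP26}. Then $\Fun(T,\mathcal O)=\Alg_T(\mathcal O)$. The tree $u$ with a single edge satisfies (a). It also satisfies (b), because equivalences of algebras are detected on colors. So $N_R$ computes the localization of every marked dendroidal space, and it preserves and reflects weak equivalences between them.

By \cite[Theorem 2.4.3.18]{HA}, the operad $[m]\odot T$ is the product of $T$ with the cocartesian operad $[m]^\amalg$. Its vertical unary operations are thus the arrows $(i,t)\to(j,t)$. For a relative $\infty$-operad $(\mathcal O,\mathcal W)$, it follows that $N_R(\mathcal O,\mathcal W)(T)$ is the classifying space of the $\infty$-category of $T$-algebras and natural transformations with components in $\mathcal W$. This special case is \cite[Theorem 1.8]{ACP26}.
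\end{example}

\end{document}
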